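# Distribution Functions of Mesoscopic Hopping Conductance in Short, Wide Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distribution functions (DFs) of the hopping conductance $G$ of a short, wide channel or thin film are derived rigorously for the full Miller–Abrahams network. When the best conducting chains contain a bounded number $N$ of sites, the DF does not have the Raikh–Ruzin form used to analyze such samples. For large fluctuations $-\ln G$ obeys a Weibull law, of index $(5N-1)/2$ in two dimensions, with no high-conductance tail. Its asymmetry is that of a wire for $N=1$, nearly vanishes for $N=2$, and approaches the Raikh–Ruzin value as $N\to\infty$. For fluctuations of order one a second law is found, with all cumulants in closed form. The Raikh–Ruzin DF itself is proved to hold for long, isolated chains.

## I. Introduction

The conductance of a small sample in the variable-range hopping regime is set by a few exceptional groups of localized states. In a wire these are the most difficult hops, as Lee recognized [1]. Across a thin barrier they are the rare, well-conducting chains of Pollak and Hauser [2]. Raikh and Ruzin [3,4] argued that one DF describes both cases, with resistance and conductance interchanged. For the barrier it is the one-sided stable law

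$$\langle e^{-zG/G_*}\rangle=\exp(-z^{\alpha}),\qquad \alpha=\nu^{1/2}<1 .\tag{1}$$

As $\alpha\to0$, the variable $\alpha\ln(G/G_*)$ acquires the Gumbel distribution. Since $\langle (G/G_*)^{-s}\rangle=\Gamma(1+s/\alpha)/\Gamma(1+s)$, the skewness of $\ln G$ is

$$\frac{2\zeta(3)}{\zeta(2)^{3/2}}\,\frac{1-\alpha^3}{(1-\alpha^2)^{3/2}}\approx1.14\,\frac{1-\alpha^3}{(1-\alpha^2)^{3/2}} .\tag{2}$$

Every member of the family therefore has a strong tail towards high conductance.

Hughes *et al.* [5] tested this form in Si and GaAs transistors. It described their wires and some of their short, wide channels. In many of the latter, however, the tail was absent and the histogram looked Gaussian, which they left unexplained. They also noted that the thinnest amorphous films of Yakimov *et al.* had the asymmetry of a wire. Simulations by He *et al.* [6] later found the same reversed asymmetry for a thin film.

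The theory of the chains was developed by Tartakovskii *et al.* [7], Glazman and Matveev [8], Levin *et al.* [9], and Rodin and Fogler [10]. It gives asymptotic estimates of the chain density and of the conductance, and the idea of counting nearly straight, equidistant chains is taken from it. Rigorous results exist for Mott's law in the bulk [11] and for the resistance of one-dimensional networks [12]. I know of no earlier derivation of the DF of a short, wide sample from the network itself.

This paper gives one. Section II reduces the network to independent chains, and Section III counts them. Section IV obtains the two DFs that replace Eq. (1) for chains of few sites (Theorem 1). Section V proves Eq. (1) for chains of many sites (Theorem 2).

## II. Model and Method

The sample has dimension $d=m+1\ge2$, length $L$ between the contacts and width $W$. Lengths are measured in units of $\xi/2$, where $\xi$ is the localization radius, so that $\ell=2L/\xi$ and $w=2W/\xi$. Energies are measured from the Fermi level in units of $k_BT$. The sites $(x,\mathbf y,\varepsilon)$ form a Poisson process in $[0,\ell]\times[0,w]^m\times\mathbb R$ of intensity $\lambda=\rho k_BT(\xi/2)^d$, where $\rho$ is the density of states.

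Every pair of sites is joined by a resistance $e^{u_{ij}}$ [13], with *cost*

$$u_{ij}=|\mathbf r_i-\mathbf r_j|+E(\varepsilon_i,\varepsilon_j),\qquad E(\varepsilon,\varepsilon')=\tfrac12\left(|\varepsilon|+|\varepsilon'|+|\varepsilon-\varepsilon'|\right).\tag{3}$$

Every site is joined to the source at cost $x+|\varepsilon|$ and to the drain at cost $\ell-x+|\varepsilon|$. The conductance $G$ is the infimum of the dissipated power over all potentials with unit bias. Direct tunneling, of order $w^me^{-\ell}$, is omitted because it is negligible in both theorems. Two useful parameters are

$$\Omega=(W/L)^m,\qquad q=\lambda\ell^{d+1}=(L/r_M)^{d+1},$$

where $r_M$ is the Mott hopping length.

A change of Fermi level translates the Poisson process in $\varepsilon$, and this translation is ergodic. At constant $\rho$ and $\xi$, the ensemble DFs below are therefore also the histograms of an unlimited gate-voltage sweep on one sample.

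A *chain* $\pi$ is a path from source to drain through $N\ge1$ distinct sites, and $R(\pi)$ is the sum of its $N+1$ resistances. Let $V_N(u)$ be the mean number of $N$-site chains with $\ln R\le u$, and let $V=\sum_NV_N$. Averages are computed from the Mecke formula [14]: the mean of a sum over $N$ distinct sites is $\lambda^N$ times the integral over their coordinates, with those sites added to an independent sample.

All limits are taken along sequences of samples with $\ell,w\ge1$ and $\lambda\le1$. The letter $C$ denotes constants that do not vary along the sequence.

**Proposition 1.** Suppose there are numbers $u_*$, $b\ge1$ and $U\ge1$, with $\lambda U^{d+1}\to0$, such that for every fixed $t$:

- (a) $V(u_*+bt)\to F(t)$, where $F$ is continuous and rises from $0$ to $\infty$.
- (b) $\lambda U^{d+1}\sum_N(N+1)V_N(u_*+bt)\to0$.
- (c) If $t\ge1$, then eventually $\int_{u_*+bt}^Ue^{u_*-u}\,dV(u)\le Ce^{(\beta-b)t}$, where $C$ and $\beta<\liminf b$ do not depend on $t$.
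- (d) $w^m\ell\,U^{d+2}e^{-U}=o(e^{-u_*-bt})$.

If $b\to\infty$, then

$$\operatorname{Prob}(\ln G<-u_*-bt)\to e^{-F(t)}.\tag{4}$$

If $b\to b_0<\infty$, then for $z\ge0$

$$\langle\exp(-ze^{u_*}G)\rangle\to\exp\Big\{-\int\big[1-\exp(-ze^{-b_0t})\big]\,dF(t)\Big\}.\tag{5}$$

Integration by parts shows that (c) holds, for $V$ or for any part of it, if that function is at most $Ce^{\beta\tau}$ at $u=u_*+b\tau$ throughout $u_*\le u\le U$.

*Proof.* **Upper bound on $G$.** Retain only the edges of cost at most $U$. Since $E\ge\max(|\varepsilon|,|\varepsilon'|)$, they form a finite network. Its current at unit bias runs down the potential, so it decomposes into currents $f_\pi\ge0$ along chains. Each edge of $\pi$ carries at least $f_\pi$, and adding the voltage drops gives $f_\pi R(\pi)\le1$. The truncated conductance is thus at most $\sum_\pi1/R(\pi)$. Using its potential, with values in $[0,1]$, as a trial function shows that the other edges add at most the sum of their conductances.

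The region within cost $u$ of a site has volume at most $Cu^{d+1}$. The region within cost $u$ of a contact has volume at most $2w^mu^2$. Hence the mean number of edges of cost at most $u$ is at most $Cw^m\ell u^{d+2}$ for $u\ge1$. Also, the mean number $B_N(U)$ of $N$-site chains whose hops all cost at most $U$ obeys

$$B_N(U)\le2\lambda w^mU^2\,(C\lambda U^{d+1})^{N-1}.\tag{6}$$

The discarded edges, together with the retained chains having $\ln R>U$, therefore contribute on average at most $Cw^m\ell U^{d+2}e^{-U}$.

Fix $t\ge1$, put $u'=u_*+bt$, and call a chain *good* if $\ln R\le u'$. Write $\tau_\pi=(\ln R(\pi)-u_*)/b$. By (c) and (d),

$$e^{u_*}G\le\sum_{\pi\ \rm good}e^{-b\tau_\pi}+\mathcal R_t,\qquad\langle\mathcal R_t\rangle\le Ce^{(\beta-b)t}.\tag{7}$$

**Good chains are isolated.** Call a good chain *spoiled* in either of two cases:

- Another site lies within cost $u'$ of one of its sites.
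- It has a chord, meaning an edge of cost at most $u'$ between two non-consecutive vertices, contacts included.

An unspoiled chain $\pi$ shares no site with any other good chain. Such a chain would either hop between a site of $\pi$ and an outside site, or use a chord of $\pi$.

The mean number of chains spoiled in the first way is at most $C\lambda U^{d+1}\sum_NNV_N(u')$.

For the second way, replace the bypassed segment by the chord. This gives a chain with $\ln R\le u'+\ln2$, which has at least one site because the contacts are not directly joined. If it has $N$ sites, the original chain is recovered by choosing one of its $N+1$ hops and inserting $j\ge1$ sites. These are reached successively from a site at one end of that hop, by steps of cost at most $U$. The insertion contributes a factor at most $\sum_{j\ge1}(C\lambda U^{d+1})^j$.

By (b), applied at $t+1$, the mean number $\epsilon$ of spoiled chains tends to zero. With probability tending to one the good chains are then disjoint. Deleting all other edges gives

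$$e^{u_*}G\ge\sum_{\pi\ \rm good}e^{-b\tau_\pi}.\tag{8}$$

**Poisson statistics.** The argument follows the idea of Chen [15]. Take a bounded continuous $h\ge0$, and put $Y=\sum_{\pi\ \rm good}h(\tau_\pi)$ and $\phi(z)=\langle e^{-zY}\rangle$. Adding an unspoiled chain $\pi$ to a sample raises $Y$ by exactly $h(\tau_\pi)$. The Mecke formula therefore gives

$$-\phi'(z)=\phi(z)\int_{-\infty}^th\,e^{-zh}\,dV(u_*+b\tau)+O(\epsilon\sup h).$$

Integrating and using (a), we obtain $\phi(1)\to\exp[-\int_{-\infty}^t(1-e^{-h})\,dF]$. The points $\tau_\pi\le t$ thus converge to a Poisson process with mean measure $dF$.

If $b\to b_0$, Eq. (5) follows from Eqs. (7) and (8) on letting $t\to\infty$.

If $b\to\infty$, the number of good chains and $e^{bt}\mathcal R_t$ are bounded in probability. Whenever a good chain exists, $e^{u_*}G$ then lies within a bounded factor of $e^{-b\min\tau_\pi}$, and this factor is negligible on the scale $b$. The probability that no good chain exists tends to $e^{-F(t)}$, which is small for large $t$. This proves Eq. (4). ∎

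## III. Mean Number of Chains

For an $N$-site chain put $n=N+1$, $x_0=0$, $x_n=\ell$ and $\varepsilon_0=\varepsilon_n=0$. For $0\le k\le N$ let $\Delta x_k=x_{k+1}-x_k$ and $E_k=E(\varepsilon_k,\varepsilon_{k+1})$. Let $\boldsymbol\zeta_k=\mathbf y_{k+1}-\mathbf y_k$ for $1\le k<N$, with $\boldsymbol\zeta_0=\boldsymbol\zeta_N=0$. Hop $k$ then costs $(\Delta x_k^2+|\boldsymbol\zeta_k|^2)^{1/2}+E_k$.

The energies enter through

$$H=\sum_{k=0}^NE_k=\sum_{k=1}^N|\varepsilon_k|+\tfrac12\sum_{k=0}^N|\varepsilon_{k+1}-\varepsilon_k|,\qquad Z_N=\int e^{-H}\,d^N\varepsilon .$$

Appending an energy $\varepsilon$ raises $H$ by an amount between $|\varepsilon|$ and $2|\varepsilon|$. Hence $Z_N\le Z_{N+1}\le2Z_N$.

These constants are explicit. The kernel $e^{-|\varepsilon-\varepsilon'|/2}$ is the Green function of $-\partial^2+\frac14$. Therefore $1+\sum_{N\ge1} Z_Nz^N=\psi(0)$, where $\psi$ is the decaying solution of $-\psi''+(\frac14-ze^{-|\varepsilon|})\psi=\delta(\varepsilon)$. This solution is proportional to $J_1(2\sqrt z\,e^{-|\varepsilon|/2})$, and matching at the origin gives

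$$1+\sum_{N\ge1}Z_Nz^N=\frac{J_1(2\sqrt z)}{2\sqrt z\,J_1'(2\sqrt z)}=1+z+\tfrac76z^2+\tfrac{11}8z^3+\cdots .\tag{9}$$

The growth rate, $1.18$, agrees with the eigenvalue of Ref. 7 as quoted in Ref. 10. Now define

$$\kappa=2N+\tfrac m2(N-1),\qquad P_N(u)=w^m\lambda^NZ_N(2\pi u)^{m(N-1)/2}\,\frac{(nu-\ell)_+^{\kappa}}{\Gamma(\kappa+1)} .\tag{10}$$

**Proposition 2.**

- (i) $B_N(u-\ln n)\le V_N(u)\le B_N(u)\le P_N(u)$.
- (ii) Let $\delta=u-\ell/n>0$. If $N\to\infty$, $\delta/u\to0$ and $Nu/w\to0$, then $B_N(u)\ge P_N(u)e^{-o(N)}$.
- (iii) $\ln V_N(u)$ is concave in $u$.

*Proof.* (i) The first two inequalities hold because $R$ lies between its largest term and $n$ times that term. For the third, define $s_k$ by

$$\Delta x_k=u-D_k,\qquad D_k=s_k+E_k+|\boldsymbol\zeta_k|^2/2u .\tag{11}$$

A hop of cost at most $u$ has $\Delta x_k\le[(u-E_k)^2-|\boldsymbol\zeta_k|^2]^{1/2}$, which implies $s_k\ge0$. The condition $\sum\Delta x_k=\ell$ becomes $X\equiv\sum D_k=nu-\ell$.

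The dilation $(s,\varepsilon,\boldsymbol\zeta)\to(cs,c\varepsilon,c^{1/2}\boldsymbol\zeta)$ multiplies $X$ by $c$ and volumes by $c^{\kappa+1}$. Over the region $s_k\ge0$ we have $\int e^{-X}=Z_N(2\pi u)^{m(N-1)/2}$. The slice at a given $X$ therefore has measure equal to this constant times $X^\kappa/\Gamma(\kappa+1)$. The coordinate $\mathbf y_1$ supplies at most $w^m$.

(ii) Fix a small $\chi>0$, and replace the denominator $2u$ in Eq. (11) by $2(1-\chi)u$. Suppose all $s_k\ge0$ and all $D_k\le\chi u$. Then $\Delta x_k\ge(1-\chi)u$, and hop $k$ costs at most $\Delta x_k+|\boldsymbol\zeta_k|^2/2\Delta x_k+E_k\le u$. The chain lies in the sample if $\mathbf y_1$ is farther than $Nu$ from the sides. It remains to bound the fraction of the slice $X=n\delta$ on which $\max D_k\le\chi u$.

Use the probability measure proportional to $e^{-X}$. By the dilation symmetry, $X$ has a Gamma distribution of shape $\kappa+1$ and is independent of the ratios $D_k/X$. These ratios have the same law as on the slice. The $s_k$ are independent exponentials and the $\boldsymbol\zeta_k$ are independent Gaussians.

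Given the earlier energies, $\varepsilon_k$ has density proportional to $e^{-|\varepsilon|-|\varepsilon-\varepsilon_{k-1}|/2}g(\varepsilon)$, where $g$ is the integral over the later energies. The function $g$ is even. It is also log-concave, by Prékopa's theorem that marginals of log-concave functions are log-concave [16]. Together with the triangle inequality this gives $g(0)e^{-|\varepsilon|/2}\le g(\varepsilon)\le g(0)$.

The unnormalized density thus lies between $e^{-2|\varepsilon|}$ and $e^{-|\varepsilon|/2}$, times the common factor $g(0)e^{-|\varepsilon_{k-1}|/2}$. So the normalized density is at most $e^{-|\varepsilon|/2}$. Consequently

$$\operatorname{Prob}(\max D_k\le K)\ge(1-c_K)^{3n},\qquad c_K\to0\ \text{ as }K\to\infty .$$

Also $\operatorname{Prob}(X<\kappa/2)\le e^{-c\kappa}$ for an absolute constant $c>0$. Since $n\le\kappa$, the fraction of the slice with $\max D_k\le2K\delta$ is at least $(1-c_K)^{3n}-e^{-c\kappa}$. Eventually $2K\delta\le\chi u$, and then

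$$\frac{B_N(u)}{P_N(u)}\ge(1-\chi)^{m(N-1)/2}\Big(1-\frac{2Nu}w\Big)^m\big[(1-c_K)^{3n}-e^{-c\kappa}\big].$$

Taking $K$ large and $\chi$ small proves (ii).

(iii) Each cost is convex in the site coordinates, and hence so is $\ln R$. The set $\{\ln R\le u\}$ is jointly convex in $u$ and the coordinates, so Prékopa's theorem applies. ∎

## IV. Distribution Functions for Chains of Few Sites: Geometry and Temperature Dependence

Consider a channel shorter than the Mott length, and wide enough to contain $N$-site chains but no longer ones. With $n=N+1$ and $\kappa$ as in Eq. (10), put

$$a=\frac\ell n,\qquad p=\kappa-N,\qquad\theta=w^m\lambda^NZ_N(2\pi a)^{m(N-1)/2}.$$

**Theorem 1.** Fix $N\ge1$. Let $\ell\to\infty$, with $\ln w=o(\ell)$, $\Omega q^N\to\infty$ and $\Omega q^{N+1}\to0$.

(i) If $\theta\to0$, then for $t\ge0$

$$\operatorname{Prob}(\ln G<-a-bt)\to\exp(-t^\kappa),\qquad b=\frac1n\left[\frac{\Gamma(\kappa+1)}\theta\right]^{1/\kappa}.\tag{12}$$

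(ii) If $\theta\to\theta_0\in(0,\infty)$, then $e^aG$ converges in distribution to the infinitely divisible law whose $j$th cumulant is $\theta_0M(j)$. Explicitly,

$$\langle\exp(-ze^aG)\rangle\to\exp\Big[\theta_0\sum_{j\ge1}\frac{(-z)^j}{j!}M(j)\Big],\qquad M(j)=\frac{n^{p-1}}{j^{\,p}}\,\frac{\Gamma(j/n)^n}{\Gamma(j)} .\tag{13}$$

The conditions cover an open range of power-law scalings. For example, take $q=\ell^{-r}$ and $\Omega=\ell^{s}$, with $0<r\le2$ and any non-integer $s/r>1$. Then case (i) applies with $N=\lfloor s/r\rfloor$.

*Proof.* Apply Proposition 1 with $u_*=a$ and $U=\ell$. Take $b$ from Eq. (12) in case (i), and $b=1$ in case (ii). The hypotheses give $q\to0$ and $w/\ell\to\infty$. Since $\theta\ell^\kappa$ is a constant multiple of $\Omega q^N$, they also give $b=o(\ell)$. Condition (d) follows from $a\le\ell/2$ and $\ln w=o(\ell)$.

**Chains of other lengths.** By Eq. (6),

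$$\sum_{j>N}(j+1)V_j(\ell)\le C\Omega q^{N+1}\to0 .$$

A chain with fewer than $N$ sites has a hop of cost at least $\ell/N$, so it cannot be good. By Eq. (6), the mean number of such chains with $\ln R\le\ell$ is $e^{o(\ell)}$. They contribute at most $\exp[-\ell/(Nn)+o(\ell)]$ to the integral in (c), which is $o(e^{-bt})$.

For $N$-site chains, Proposition 2(i) gives $V_N(a+b\tau)\le C\tau^\kappa$ whenever $a\le a+b\tau\le\ell$. Thus (b) holds, and (c) holds with $\beta=1/2$.

**The limit $F$.** Rescale according to

$$\Delta x_k=a+b\tilde x_k,\qquad\varepsilon_k=b\tilde\varepsilon_k,\qquad\boldsymbol\zeta_k=(ab)^{1/2}\tilde{\boldsymbol\zeta}_k,\qquad\textstyle\sum_k\tilde x_k=0 .$$

By Eq. (11), the chains with $\ln R\le a+bt$ occupy a fixed bounded set of the new variables. On that set, hop $k$ costs $a+bv_k+O(b^2/a)$, where

$$v_k=\tilde x_k+E(\tilde\varepsilon_k,\tilde\varepsilon_{k+1})+|\tilde{\boldsymbol\zeta}_k|^2/2 .$$

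Hence $(\ln R-a)/b$ converges uniformly to $\Phi(v)$. In case (i) $\Phi=\max v_k$, and in case (ii) $\Phi=\ln\sum e^{v_k}$.

The sum $\sum v_k=H(\tilde\varepsilon)+\sum|\tilde{\boldsymbol\zeta}_k|^2/2$ does not involve $\tilde x$. By the dilation argument, its density under Lebesgue measure in $(\tilde\varepsilon,\tilde{\boldsymbol\zeta})$ is $Z_N(2\pi)^{m(N-1)/2}X^{p-1}/\Gamma(p)$. At fixed $(\tilde\varepsilon,\tilde{\boldsymbol\zeta})$, the variables $v_0,\dots,v_{N-1}$ are translates of $\tilde x_0,\dots,\tilde x_{N-1}$. The level sets of $\Phi$ have measure zero, and $\mathbf y_1$ supplies $w^m(1+o(1))$. Dominated convergence therefore gives

$$F(t)=\lim\theta b^\kappa\int_{\Phi(v)\le t,\ \sum v_k>0}\frac{(\sum v_k)^{p-1}}{\Gamma(p)}\,d^nv .\tag{14}$$

In case (i), substituting $t-v_k\ge0$ gives a Dirichlet integral equal to $(nt)_+^\kappa/\Gamma(\kappa+1)$. Thus $F(t)=t_+^\kappa$, and Eq. (4) becomes Eq. (12).

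In case (ii), write $v_k=t+\ln\varphi_k$ with $\sum\varphi_k=1$, so that $d^nv=dt\,d^N\varphi/\prod\varphi_k$. Integrating first over $t$ gives

$$\int e^{-jt}\,dF(t)=\frac{\theta_0}n\Big(\frac nj\Big)^p\int\prod_k\varphi_k^{\,j/n-1}\,d^N\varphi=\theta_0M(j).$$

Because $\sum v_k>0$ forces $\sum e^{v_k}>n$, the measure $dF$ is supported on $t\ge\ln n$. The exponent in Eq. (5) can therefore be expanded term by term, which gives Eq. (13). ∎

Neither limit has the form (1) or its Gumbel limit, whatever $\nu$ is chosen. In Eq. (12) the DF of $\ln G$ ends at $-2L/[(N+1)\xi]$. In Eq. (13) all moments of $G$ are finite. The reason is that $N$ sites can do no better than to lie on a straight line, equally spaced and at the Fermi level. The density of chains vanishes as a power on approaching this ideal, whereas Eq. (1) requires it to vary exponentially with $\ln R$.

The width of the DF (12) scales as $b\propto(W^mT^N)^{-1/\kappa}$, and its shape depends only on $N$ and $d$. The Weibull moments $\Gamma(1+j/\kappa)$ give the following values for $d=2$.

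| $N$ | $\kappa$ | Skewness of the limiting DF of $\ln G$ | Temperature dependence of its width |
|---|---|---|---|
| 1 | 2 | $-0.63$ | $T^{-1/2}$ |
| 2 | 9/2 | $+0.18$ | $T^{-4/9}$ |
| 3 | 7 | $+0.46$ | $T^{-3/7}$ |
| $\to\infty$ | $\to\infty$ | $\to+1.14$ | $\to T^{-2/5}$ |

For a three-dimensional film $\kappa=3N-1$, so the sign of the skewness again changes between $N=1$ and $N=2$. As $\theta_0$ grows, the law (13) becomes Gaussian, with relative variance $M(2)/[\theta_0M(1)^2]$. For $N=1$ this equals $1/(2\pi^2\theta_0)$.

The network alone can therefore produce both anomalies described in Section I. One-site chains give the asymmetry of a wire, and two-site chains give a nearly symmetric DF with no high-conductance tail. This comparison is qualitative. The film of Ref. 6 was only two localization lengths thick, and the values of $\rho$ and $\xi$ estimated in Ref. 5 put those devices outside the asymptotic regimes treated here.

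## V. Distribution Functions for Chains of Many Sites

For long chains many values of $N$ contribute at once. Define

$$A=\ln\Omega,\qquad\Lambda=\ln\frac{A^{d+1}}q,\qquad\bar N=\frac A\Lambda,\qquad\bar u=\frac\ell{\bar N},\qquad\alpha=\frac A{\bar u}=\frac{A^2}{\ell\Lambda}.\tag{15}$$

The scales $\bar N$ and $\bar u$ are those suggested by the leading-logarithm estimates of the chain density [7,10].

**Theorem 2.** Let $\Lambda\to\infty$, $\bar N/\Lambda\to\infty$, $q/\bar N^d\to0$ and $\alpha\to\alpha_0\in[0,1)$. Define $u_*$ by $V(u_*)=1$. Then $u_*/\bar u\to1$, and

$$\operatorname{Prob}\big(\alpha(\ln G+u_*)<t\big)\to\exp(-e^{-t})\qquad(\alpha_0=0),\tag{16}$$

$$\langle\exp(-ze^{u_*}G)\rangle\to\exp\big[-\Gamma(1-\alpha_0)z^{\alpha_0}\big]\qquad(\alpha_0>0).\tag{17}$$

Equation (17) is the Raikh–Ruzin law with $\nu=\alpha_0^2$. The first three hypotheses hold, for instance, whenever $W/L\to\infty$ at a fixed ratio $L/r_M$.

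*Proof.* All estimates are uniform for $u/\bar u$ in compact subsets of $(0,\infty)$. Put $\gamma=2+m/2$, so that $\kappa=\gamma N-m/2$. Put also $n_0=\ell/u$ and $\eta=\lambda u^{d+1}$. Then $n_0$ is of order $\bar N$ and $\ln(1/\eta)=\Lambda(1+o(1))$.

Label the chain lengths by $\sigma$, where $n=n_0(1+\sigma/\Lambda)$. Only $\sigma>0$ contributes, and the spacing $\Lambda/n_0$ of its values tends to zero. In this notation

$$P_N(u)=(w/u)^m\,\eta^NZ_N(2\pi)^{m(N-1)/2}\,\frac{(n_0\sigma/\Lambda)^\kappa}{\Gamma(\kappa+1)} .$$

**Dominant chain lengths.** For $0<\sigma\le3\gamma$ we have $N=n_0+O(n_0/\Lambda)$. Stirling's formula and $Z_N\le Z_{N+1}\le2Z_N$ give

$$\ln P_N(u)=K(u)+\kappa\ln\sigma-n_0\sigma+o(n_0),\qquad\kappa=\gamma n_0(1+o(1)).\tag{18}$$

Here $K(u)=A-n_0\Lambda(1+o(1))$ does not depend on $N$.

For $\sigma\ge2\gamma$, put $r=n-n_0$. Then $\kappa/r\le\gamma+\Lambda/2$ and $r+1\le2\kappa$, so

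$$\frac{P_{N+1}}{P_N}\le C\eta\Big(1+\frac1r\Big)^\kappa\Big(\frac{r+1}\kappa\Big)^\gamma\le C\eta\,e^{\Lambda/2}\to0 .\tag{19}$$

For $\gamma/4\le\sigma\le3\gamma$, the quantity $\delta=u-\ell/n=u\sigma/(\Lambda+\sigma)$ is of order $\bar u/\Lambda=\bar N/\alpha$. Thus $\ln n\ll\delta\ll u$. Also $Nu/w=O(\ell/w)\to0$. Proposition 2 then yields

$$V_N(u)=P_N(u)\,e^{o(n_0)} .\tag{20}$$

The function $\gamma\ln\sigma-\sigma$ has a strict maximum at $\sigma=\gamma$. Combine Eqs. (18)–(20) with $V_N\le P_N$. For any fixed $\chi>0$, the terms with $|\sigma-\gamma|>\chi$ make up a fraction of $V(u)$ that is exponentially small in $n_0$, even when weighted by $N+1$.

Since $n_0\Lambda=A\bar u/u$, it follows that

$$\ln V(u)=A\,[1-\bar u/u+o(1)].$$

The function $V$ is continuous and increasing in this range, so $u_*$ exists and $u_*/\bar u\to1$.

**Slope of $\ln V$.** The error in Eq. (20) is too large to give the slope directly, but concavity removes this difficulty. Take $N$ with $|\sigma-\gamma|\le\chi<\gamma/2$. By Eqs. (10) and (20),

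$$\kappa^{-1}\big[\ln V_N(u+s\delta)-\ln V_N(u)\big]\to\ln(1+s)\qquad\text{uniformly for }|s|\le\tfrac12 .$$

The left side is concave in $s$ by Proposition 2(iii). Its difference quotients as $s\to0$ therefore tend to $1$. For $h=o(\delta)$ this gives

$$\ln\frac{V_N(u+h)}{V_N(u)}=(1+o(1))\frac{\kappa h}\delta=(1+o(1))\,\frac\gamma\sigma\Big(\frac{\bar u}u\Big)^2\alpha h .$$

The shift $h=t/\alpha$, with $t$ bounded, is $O(\delta/\bar N)$, and it changes $\sigma$ by $o(1)$. Sum over the dominant $N$ and let $\chi\to0$. The result is

$$\frac{V(u+t/\alpha)}{V(u)}=\exp\big[t(\bar u/u)^2+o(1)\big].\tag{21}$$

**Conditions of Proposition 1.** Take $b=1/\alpha$ and $U=3\bar u$. Then $\lambda U^{d+1}=O(\Lambda^{d+1}e^{-\Lambda})\to0$.

- Equation (21) gives (a), with $F(t)=e^t$.
- The expression in (b) is $O(\bar N\lambda\bar u^{d+1})=O(q/\bar N^d)$, which tends to zero.
- For (c), choose $1<\beta<1/\alpha_0$. Equation (21) gives $V(u+b)\le e^\beta V(u)$ throughout $u_*\le u\le U$. Iterating gives $V(u_*+b\tau)\le e^{\beta(\tau+1)}$.
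- For (d), note that $w^m=e^A\ell^m$, $A<\bar u$ and $\ell\le\bar u^2$. The left side is at most $e^{-2\bar u+o(\bar u)}$, while $u_*+bt=\bar u(1+o(1))$.

With $F(t)=e^t$, Eqs. (4) and (5) become Eqs. (16) and (17). ∎

## VI. Conclusion

The conductance DF of a short, wide hopping sample has been derived from the full resistor network, and its form depends on the number of sites in the best chains. For long, isolated chains it is the Raikh–Ruzin law. For a bounded number of sites it is the Weibull law (12) or the law (13), with no adjustable constants. In the Weibull regime, the skewness of a measured histogram and the temperature exponent of its width each determine $N$, so the two can be checked against one another.

Several regimes are not covered by the theorems:

- the transitions $\Omega q^N\sim1$ between successive values of $N$;
- the intermediate range $1\ll\bar N\lesssim\Lambda$;
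- the self-averaging limits $\theta\to\infty$ and $\alpha_0\ge1$;
- chains long or dense enough to acquire side branches.

Coulomb interactions, magnetic fields and power-law prefactors in the hopping rates lie outside the model.
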